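\documentclass[11pt]{article}
\usepackage{a4,amsmath,amsthm,amsfonts,amssymb,hyperref}

\title{On invariant peripheral structures and the residual finiteness
of outer automorphisms of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\sl Mathematics Subject Classification.} 20F65,
20F67, 20E26, 20E36, 20F28.}
\footnotetext{{\sl Keywords and phrases.} Relatively hyperbolic groups,
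Residually finite, Outer automorphisms, Peripheral structures, JSJ
decompositions.}}

\begin{abstract}
We prove that every finitely generated, residually finite, relatively
hyperbolic group has a residually finite outer automorphism group. The
main step is to find, in any finitely generated relatively hyperbolic
group, a proper peripheral structure that all automorphisms preserve. It
also follows that such a group, unless it is virtually cyclic, has an
acylindrically hyperbolic automorphism group.
\end{abstract}

\section{Introduction}

Relative hyperbolicity, an idea of Gromov \cite{Gro}, describes groups
that are negatively curved away from a prescribed family of subgroups.
The theory was built up by Farb \cite{Fa}, Bowditch \cite{Bo}, Osin
\cite{Os1}, and Dru\c{t}u and Sapir \cite{DS1}. Hruska \cite{Hr} proved
that the standard definitions agree for all countable groups.

The definition best suited to this paper is the one given by Bowditch in
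terms of graphs. A graph is \emph{fine} if each edge lies in only
finitely many circuits of any given length. A set $\cP$ of subgroups of
a countable group $G$ is a \emph{peripheral structure} if $G$ acts on a
connected, fine, hyperbolic graph, with finite edge stabilizers and
finitely many orbits of edges, so that $\cP$ is the set of infinite
vertex stabilizers. Thus $\cP$ is a union of finitely many conjugacy
classes. Its members are the \emph{peripheral} subgroups, and their
subgroups are called \emph{parabolic}. The structure is \emph{proper} if
$G\notin\cP$, and \emph{we call a group relatively hyperbolic only if it
has a proper peripheral structure}.

Examples include hyperbolic groups, for which $\cP$ may be taken empty,
non-uniform lattices of rank one, limit groups \cite{Da}, and groups that
split over a finite subgroup. A group may have many peripheral
structures, and its automorphisms need not respect a given one. For
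instance, a free group is hyperbolic relative to any finitely generated
malnormal subgroup. The usual remedy is to assume that the peripheral
subgroups are \emph{NRH}, that is, not relatively hyperbolic themselves.
A structure of this kind is preserved by all automorphisms
\cite[Lemma 3.2]{MO2}, but Behrstock, Dru\c{t}u and Mosher \cite{BDM}
showed that it does not always exist. It can fail to exist even in a
one-ended residually finite group (see Remark \ref{rem:example}).

Extending a theorem of Grossman \cite{Gr} on mapping class groups,
Metaftsis and Sykiotis \cite{MS} proved that if a finitely generated
relatively hyperbolic group $G$ is conjugacy separable, then the
virtually torsion-free subgroups of $\Out(G)$ are residually finite.
Minasyan and Osin \cite{MO1} removed the restriction on torsion when $G$
has no non-trivial finite normal subgroup. They also showed that
$\Out(G)$ is residually finite for every finitely generated residually
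finite group $G$ with infinitely many ends. For one-ended groups, the
strongest result we know of is due to Levitt and Minasyan \cite{LM}: if
the peripheral subgroups are residually finite, then so is the group of
outer automorphisms that preserve the peripheral structure. This gives
the residual finiteness of $\Out(G)$ when the peripheral subgroups are,
in addition, NRH. Our aim is to prove it with none of these extra
assumptions.

\begin{thm}\label{thm:1}
Let $G$ be a finitely generated relatively hyperbolic group. If $G$ is
residually finite, then $\Out(G)$ is residually finite. If $G$ is
one-ended, it is enough to assume that the peripheral subgroups are
residually finite.
\end{thm}

None of the hypotheses can be omitted, and the statement is false for
acylindrically hyperbolic groups (see Remark \ref{rem:sharp}). We obtain
Theorem \ref{thm:1} by combining the results of \cite{MO1} and \cite{LM}
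with the following theorem, whose proof takes up most of the paper.

\begin{thm}\label{thm:2}
Every finitely generated relatively hyperbolic group $G$ has a proper
peripheral structure which is invariant under $\Aut(G)$.

Moreover, suppose that $G$ is one-ended. Let $\cP$ be any peripheral
structure on $G$ and let $A$ be any subgroup of $\Aut(G)$. Then the
maximal infinite subgroups $B\leq G$ such that $\alpha(B)$ is parabolic
for all $\alpha\in A$ form a peripheral structure on $G$.
\end{thm}

Genevois \cite{Ge} asked whether a finitely generated acylindrically
hyperbolic group always has an acylindrically hyperbolic automorphism
group. Genevois and Horbez \cite{GeH} proved this for groups with
infinitely many ends and for groups with a proper NRH peripheral
structure. Their work and Theorem \ref{thm:2} together settle the
question for all relatively hyperbolic groups.

\begin{thm}\label{thm:3}
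If $G$ is a finitely generated relatively hyperbolic group which is not
virtually cyclic, then $\Aut(G)$ is acylindrically hyperbolic.
\end{thm}

\section{Proofs of the main results}

Throughout this section, $G$ is a finitely generated group with a
peripheral structure $\cP$, not necessarily proper, and $A$ is a subgroup
of $\Aut(G)$. A subgroup $B\leq G$ is \emph{$A$-parabolic} if $\alpha(B)$
is parabolic for every $\alpha\in A$. We denote by $\cP^A$ the set of
maximal infinite $A$-parabolic subgroups. An infinite $A$-parabolic
subgroup $B$ lies in exactly one member of $\cP^A$, namely
$\bigcap_{\alpha\in A}\alpha^{-1}(P_\alpha)$, where $P_\alpha$ is the
peripheral subgroup containing $\alpha(B)$. The family $\cP^A$ is
invariant under $A$ and under conjugation.

All three theorems come down to showing that $\cP^A$ is a peripheral
structure when $G$ is one-ended. The difficulty is that its members are
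intersections of infinitely many peripheral subgroups, so it is not even
clear that they are finitely generated. We first treat the case in which
$A$ has bounded displacement in the relative Cayley graph (Lemma
\ref{lem:key}). We then reduce to this case by means of actions on
$\mathbb R$-trees and a JSJ decomposition.

Finite groups count as virtually cyclic, and a subgroup is
\emph{elementary} if it is virtually cyclic or parabolic. Groups act on
simplicial trees without inversions. To say that a group \emph{splits}
relative to a family of subgroups means that it has a non-trivial
splitting in which these subgroups are elliptic. A conjugation-invariant
family $\cF$ of infinite subgroups is \emph{almost malnormal} if distinct
members have finite intersection and each member is its own normalizer.
For $H\leq G$, we write $\cF|_H$ for the set of infinite intersections
$E\cap H$ with $E\in\cF$. If $\cF$ is almost malnormal in $G$, then
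$\cF|_H$ is almost malnormal in $H$.

We use the following standard facts.

\begin{itemize}
\item[(F1)] The members of $\cP$ are finitely generated and undistorted
\cite[Proposition 2.29 and Lemma 5.4]{Os1}. Finitely generated
undistorted subgroups are relatively quasiconvex. If $H$ is relatively
quasiconvex, finitely generated or not, then $\cP|_H$ is a peripheral
structure on $H$ \cite[Theorems 1.5 and 9.1]{Hr}.

\item[(F2)] If each member of $\cP$ is replaced, equivariantly, by the
members of a peripheral structure on it, the result is a peripheral
structure on $G$ \cite[Corollary 1.14]{DS1}. In particular, a conjugacy
class of virtually cyclic members may be removed from $\cP$. Conversely,
the conjugacy class of an infinite, non-parabolic, maximal virtually
cyclic subgroup may be added to $\cP$ \cite[Corollary 1.7]{Os2}.

\item[(F3)] A subgroup that contains no non-abelian free group is
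elementary. Each infinite elementary subgroup lies in a unique maximal
elementary subgroup. The infinite maximal elementary subgroups form an
almost malnormal family containing $\cP$, and there is a constant $C$
such that any two of them intersect in a group of order at most $C$ (see
\cite[Section 3]{GL1}).
\end{itemize}
By (F1) and (F2), if $\cP'$ is a second peripheral structure, then so is
the family $\cP\wedge\cP'$ of infinite intersections $P\cap P'$ with
$P\in\cP$ and $P'\in\cP'$ (compare \cite[Section 7]{MOY}).

Let $P_1,\dots,P_m$ represent the conjugacy classes in $\cP$. Let $S$ be
a finite symmetric generating set of $G$ which contains a generating set
of each $P_i$, and let $d_S$ be the word metric. The \emph{relative
Cayley graph} $(X,d)$ is the Cayley graph of $G$ with respect to
$S\sqcup P_1\sqcup\dots\sqcup P_m$. An edge labelled by a letter of $P_i$
is called \emph{parabolic}, and it lies in a coset $gP_i$. The parabolic
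edges of a geodesic lie in pairwise distinct cosets. A subgroup $H$ is
relatively quasiconvex if the vertices of all geodesics of $X$ with
endpoints in $H$ are at uniformly bounded $d_S$-distance from $H$.
Elementary subgroups have this property.

\begin{itemize}
\item[(F4)] The geodesic triangles of $X$ are $\delta$-slim for some
$\delta$, and the action on $X$ is acylindrical
\cite[Proposition 5.2]{Os3}. That is, for each $\varepsilon$ there are
$R$ and $N$ such that, given two points at distance at least $R$, at most
$N$ elements of $G$ move both of them by at most $\varepsilon$.

\item[(F5)] Let $c$ be a path in $X$ whose parabolic edges lie in
pairwise distinct cosets. If $c$ is closed, then the $S$-lengths of the
labels of its edges are bounded in terms of the length of $c$
\cite[Lemma 2.27]{Os1}. If $c$ is a $(1,2)$-quasigeodesic, and $c'$ is a
geodesic whose endpoints are within $d_S$-distance $k$ of those of $c$,
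then the $d_S$-distance from each vertex of $c$ to the vertex set of $c'$
is bounded in terms of $k$ \cite[Proposition 3.15]{Os1}.
\end{itemize}

We begin with three preparatory lemmas. The first locates a peripheral
subgroup in $X$ from finitely many of its elements.

\begin{lem}\label{lem:inequality}
There are constants $N$ and $D$ such that, if $F$ is a finite set of more
than $N$ elements of $gP_ig^{-1}$, then
\[
d(x,g)\leq \max_{h\in F}d(x,hx)+D\qquad\text{for all } x\in X .
\]
\end{lem}

\begin{proof}
Let $R>2\delta+1$ and $N$ be given by (F4) for $\varepsilon=4\delta+1$,
and put $D=R+2\delta$. Suppose that the inequality fails for some $x$,
and let $z$ be the point of a geodesic $[g,x]$ at distance $R$ from $g$.
For $h\in F$ we have $d(g,hg)\leq1$. In the quadrilateral with vertices
$g,x,hx,hg$, the point $z$ is at distance more than $2\delta$ from both
$[g,hg]$ and $[x,hx]$. Hence it is within $2\delta$ of a point $z'$ of
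$h[g,x]$. Since $|d(hg,z')-R|\leq2\delta+1$ and $d(hg,hz)=R$, we get
$d(z,hz)\leq4\delta+1$. So every element of $F$ moves both $g$ and $z$ by
at most $\varepsilon$, contrary to $|F|>N$.
\end{proof}

The next lemma is a variant of \cite[Proposition 3.4]{GL1} and of a
result in \cite{BW}. We include a proof, since we can assume neither that
the peripheral subgroups are elliptic nor that the edge stabilizers are
finitely generated.

\begin{lem}\label{lem:vertex}
Let $G$ act on a tree $T$ with elementary edge stabilizers. Then each
vertex stabilizer $G_v$ is relatively quasiconvex. In particular,
$\cP|_{G_v}$ is a peripheral structure on $G_v$.
\end{lem}

\begin{proof}
For an edge $e$ of $T$, let $Z_e$ be the set of $g\in G$ such that $e$
lies on $[gv,gsv]$ for some $s\in S$. Then $Z_{he}=hZ_e$, the set $Z_e$
is a finite union of cosets $G_eg$, and it is non-empty only for $e$ in
finitely many orbits. So there are edges $e_1,\dots,e_r$ at $v$ and a
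constant $k$ with the following property. Every edge $e$ at $v$ with
$Z_e\neq\emptyset$ has the form $he_j$ with $h\in G_v$, and $Z_e$ lies
within $d_S$-distance $k$ of $hG_{e_j}\subseteq G_v$.

Let $c$ be a geodesic of $X$ with endpoints in $G_v$, and let $u\notin
G_v$ be a vertex of $c$. Replace each parabolic edge of $c$ by a path of
$S$-edges inside the same coset. If $e=he_j$ is the first edge of
$[v,uv]$, the new path has a vertex $y_1\in Z_e$ before $u$ and a vertex
$y_2\in Z_e$ at or after $u$. Now follow $c$ from $y_1$ to $y_2$. If
$y_1$ or $y_2$ is not a vertex of $c$, move one endpoint of the
corresponding parabolic edge to it, within its coset. We obtain a
$(1,2)$-quasigeodesic through $u$ whose parabolic edges lie in distinct
cosets. By (F5), $u$ is at bounded $d_S$-distance from a geodesic joining
two points of $hG_{e_j}$. As $G_{e_1},\dots,G_{e_r}$ are relatively
quasiconvex, $u$ is at uniformly bounded $d_S$-distance from $hG_{e_j}$,
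and so from $G_v$. The last assertion follows from (F1).
\end{proof}

The third lemma is a form of the combination theorems of Dahmani
\cite{Da} and of Bigdely and Wise \cite{BW}. It makes no use of $\cP$.

\begin{lem}\label{lem:comb}
Let $G$ act on a tree $T$, and let $\cF$ be an almost malnormal family of
elliptic subgroups. Suppose that every infinite edge stabilizer lies in a
member of $\cF$, and that $\cF|_{G_v}$ is a peripheral structure on $G_v$
for every vertex $v$. Then $\cF$ is a peripheral structure on $G$.
\end{lem}

\begin{proof}
Since $G$ is finitely generated, we may pass to an invariant subtree with
finitely many orbits of edges. Choose, equivariantly, a fine hyperbolic
graph $K_v$ for each structure $\cF|_{G_v}$. We may assume that each
finite stabilizer of an edge at $v$ fixes a vertex of $K_v$: take a
coned-off Cayley graph in which the cosets of finitely many finite
subgroups are coned off as well. If $E\in\cF$ and $E\cap G_v$ is
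infinite, then $E\cap G_v$ fixes a unique vertex $x_{E,v}$ of $K_v$.

We glue these graphs along the edges $e=vw$ of $T$. If $G_e$ is infinite,
it lies in a unique $E\in\cF$, and we identify $x_{E,v}$ with $x_{E,w}$.
If $G_e$ is finite, we add an edge joining a vertex of $K_v$ fixed by
$G_e$ to a vertex of $K_w$ fixed by $G_e$, equivariantly in $e$. The
resulting graph $K$ is connected, and has finite edge stabilizers and
finitely many orbits of edges. Since $T$ is a tree, each circuit of $K$
lies in a single $K_v$. Hence $K$ is fine and hyperbolic.

Let $E\in\cF$ fix the vertex $u$ of $T$. If $E\cap G_v$ is infinite, then
it fixes $[u,v]$, so the stabilizers of the edges of $[u,v]$ are infinite
and contained in $E$. Therefore all the vertices $x_{E,v}$ become a
single vertex $x_E$ of $K$. The map $E\mapsto x_E$ is injective and
equivariant, so the stabilizer of $x_E$ is the normalizer of $E$, which
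is $E$. All other vertices of $K$ have finite stabilizers.
\end{proof}

The \emph{displacement} of an automorphism $\alpha$ of $G$ is
\[
\lambda(\alpha)=\min_{x\in G}\,\max_{s\in S}\,d(x,\alpha(s)x).
\]
Since $X$ is not locally finite, a bound on $\lambda$ does not force the
image of $A$ in $\Out(G)$ to be finite. The following lemma is the heart
of the paper.

\begin{lem}\label{lem:key}
If $\lambda$ is bounded on $A$, then $\cP^A$ is a peripheral structure on
$G$.
\end{lem}

\begin{proof}
We shall take a limit of the structures $\alpha^{-1}(\cP)$ along a
suitable ultrafilter on the set $A$. The ultrafilters on $A$ form a
compact space, in which the sets $\{\omega:U\in\omega\}$, for $U\subseteq
A$, are a basis of clopen sets. The group $A$ acts on the right by the
homeomorphisms $\omega\mapsto\omega\gamma=\{U\gamma:U\in\omega\}$. Fix a
minimal non-empty closed invariant subset $M$. By minimality and
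compactness, for every non-empty open set $V\subseteq M$ there are
$\gamma_1,\dots,\gamma_r\in A$ such that
\begin{equation}\label{eq:cover}
M=V\gamma_1\cup\dots\cup V\gamma_r .
\end{equation}

\begin{claim}\label{cl:1}
There is $\omega\in M$ which contains every subgroup of finite index in
$A$. If this $\omega$ contains a left coset $\alpha A'$ of any subgroup
$A'\leq A$, then $\alpha\in A'$.
\end{claim}

\noindent\emph{Proof.} If $A'$ has finite index, then any $\omega'\in M$
contains some coset $A'\gamma$, and so $\omega'\gamma^{-1}$ contains
$A'$. Thus the closed sets $\{\omega'\in M:A'\in\omega'\}$, with $A'$ of
finite index, have the finite intersection property. Let $\omega$ belong
to all of them.

Suppose that $\alpha A'\in\omega$, and apply (\ref{eq:cover}) to
$V=\{\omega'\in M:\alpha A'\in\omega'\}$. For each $\gamma\in A$, the
ultrafilter $\omega\gamma$ contains $\alpha A'\gamma$ and also some
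$\alpha A'\gamma_j$. These two sets must meet, so $A'\gamma=A'\gamma_j$.
Hence $A'$ has finite index, and $A'\in\omega$. It follows that $A'$
meets $\alpha A'$, which gives the claim.

\medskip
We fix this $\omega$, and ``almost all'' will refer to it. Let $G^*$ be
the ultrapower of $G$, with $G$ embedded diagonally, and let $P_i^*\leq
G^*$ be the ultrapower of $P_i$. Note that $G\cap P_i^*=P_i$. The
subgroup $\Lambda=\langle G,P_1^*,\dots,P_m^*\rangle$ contains every
element represented by a family $(g_\alpha)_{\alpha\in A}$ with
$d(1,g_\alpha)$ bounded.

Let $T$ be the bipartite graph whose vertices are the cosets $\xi G$ and
$\xi P_i^*$, where $\xi\in\Lambda$, and in which each coset $\xi P_i$ is
an edge joining $\xi G$ to $\xi P_i^*$. We call the vertices $\xi P_i^*$
\emph{cone vertices}.

\begin{claim}\label{cl:2}
$T$ is a tree.
\end{claim}

\noindent\emph{Proof.} The graph is connected by the definition of
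$\Lambda$. Suppose that it has a circuit, passing through $k\geq1$
distinct cone vertices. The circuit enters the $j$-th of them by an edge
$\eta_jP_{i_j}$ and leaves it by an edge $\eta_jp_jP_{i_j}$, where
$p_j\in P_{i_j}^*\setminus P_{i_j}$. Moreover $\eta_{j+1}=\eta_jp_jg_j$
for some $g_j\in G$, with indices taken modulo $k$. Spell each $g_j$ as a
word in $S$. For almost all $\alpha$, the $\alpha$-coordinates of these
equations describe a closed path in $X$ whose length does not depend on
$\alpha$. Its parabolic edges are labelled by the $p_j(\alpha)$ and lie
in the pairwise distinct cosets $\eta_j(\alpha)P_{i_j}$. By (F5), the
element $p_1(\alpha)$ lies in a fixed finite set for almost all $\alpha$.
So $p_1\in G\cap P_{i_1}^*=P_{i_1}$, a contradiction.

\medskip
For each $\alpha\in A$, choose $x_\alpha\in G$ realizing
$\lambda(\alpha)$, and put $\alpha'(g)=x_\alpha^{-1}\alpha(g)x_\alpha$.
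By hypothesis, $d(1,\alpha'(g))$ is bounded for each fixed $g$. So
$\theta(g)=(\alpha'(g))_\alpha$ defines an injective homomorphism
$\theta:G\to\Lambda$. From now on, $G$ acts on $T$ through $\theta$.

Let $\cQ$ be the set of infinite stabilizers of cone vertices. Distinct
cone vertices determine distinct members of $\cP$ in almost all
coordinates. By (F3), at most $C$ elements of $G$ fix both of them. In
particular, $\cQ$ is almost malnormal. If $B$ is a finitely generated
subgroup of a member of $\cQ$, then $\alpha(B)$ is parabolic for almost
all $\alpha$. Conversely,
\begin{equation}\label{eq:par}
\begin{array}{c}
\text{if $B\leq G$ is infinite and $\alpha(B)$ is parabolic for almost
all $\alpha$,}\\
\text{then $B$ lies in a member of $\cQ$.}
\end{array}
\end{equation}
Indeed, there is an index $i$ such that $\alpha'(B)\leq g_\alpha
P_ig_\alpha^{-1}$ for almost all $\alpha$ and suitable $g_\alpha\in G$.
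Apply Lemma \ref{lem:inequality} to $x=1$ and to the images under
$\alpha'$ of $N+1$ fixed elements of $B$. It shows that $d(1,g_\alpha)$
is bounded. Hence $\xi=(g_\alpha)_\alpha$ belongs to $\Lambda$, and $B$
fixes $\xi P_i^*$.

\begin{claim}\label{cl:3}
$\cQ$ is a peripheral structure on $G$.
\end{claim}

\noindent\emph{Proof.} Consider a vertex $w=\xi G$ and its stabilizer
$G_w$. The formula $\varphi(g)=\xi^{-1}\theta(g)\xi$ defines an injective
homomorphism $\varphi:G_w\to G$. Let $F$ be a finite tuple of elements of
$G_w$. For almost all $\alpha$, the tuple $\alpha(F)$ is conjugate to
$\varphi(F)$, by a single element of $G$. The set of all $\alpha\in A$
with this property is a left coset of the stabilizer in $A$ of the
conjugacy class of $F$. By Claim \ref{cl:1}, it contains the identity.
Therefore $\varphi(F)$ is conjugate to $F$.

A subgroup of order greater than $C$ lies in at most one member of $\cP$.
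So an infinite subgroup is parabolic as soon as its finitely generated
subgroups are. It follows that an infinite subgroup $B\leq G_w$ is
parabolic if and only if $\varphi(B)$ is parabolic. The stabilizers of
the edges at $w$ are the groups $\varphi^{-1}(P)$ with $P\in\cP$. Hence
the infinite ones among them are exactly the maximal infinite parabolic
subgroups of $G_w$, that is, the members of $\cP|_{G_w}$. They are also
exactly the members of $\cQ|_{G_w}$. Indeed, an infinite subgroup of
$G_w$ which fixes a cone vertex fixes the segment from $w$ to it; as it
fixes only one cone vertex, this segment is a single edge. Thus
$\cQ|_{G_w}=\cP|_{G_w}$.

Every edge of $T$ has an endpoint of the form $\xi G$, so all edge
stabilizers are finite or parabolic. By Lemma \ref{lem:vertex},
$\cQ|_{G_w}$ is a peripheral structure on $G_w$. For a cone vertex $v$,
the family $\cQ|_{G_v}$ is $\{G_v\}$ if $G_v$ is infinite, and is empty
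otherwise. The claim now follows from Lemma \ref{lem:comb}.

\medskip
In particular, by (F1), $\cQ$ consists of the conjugates of finitely many
finitely generated subgroups $Q_1,\dots,Q_l$.

\begin{claim}\label{cl:4}
The $A$-orbit of $\cQ$ is finite.
\end{claim}

\noindent\emph{Proof.} For $\omega'\in M$, let $\cS(\omega')$ be the set
of infinite finitely generated subgroups $B\leq G$ such that
$\{\alpha:\alpha(B)\text{ is parabolic}\}\in\omega'$. This set is closed
under conjugation and under passing to infinite finitely generated
subgroups, and
\[
\cS(\omega'\gamma)=\gamma^{-1}\big(\cS(\omega')\big)
\qquad\text{for all }\gamma\in A .
\]
By (\ref{eq:par}) and the sentence preceding it, $\cS(\omega)$ consists
of the infinite finitely generated subgroups of members of $\cQ$. So
$\cQ$ is the set of maximal elements of $\cS(\omega)$, and it is enough
to show that $\cS(\omega)$ has a finite orbit.

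For each $B$, the condition $B\in\cS(\omega')$ defines a clopen subset of
$M$. Hence, for each $\omega''$, the set
$\{\omega'\in M:\cS(\omega')\subseteq\cS(\omega'')\}$ is closed. By
compactness and Zorn's lemma, the collection
$\{\cS(\omega'):\omega'\in M\}$ has an element $\cS(\omega_0)$ which is
minimal under inclusion. The translates of a minimal element are again
minimal. On the other hand, the set
\[
V=\{\omega'\in M:\cS(\omega)\subseteq\cS(\omega')\}
 =\{\omega'\in M:Q_1,\dots,Q_l\in\cS(\omega')\}
\]
is open and non-empty. By (\ref{eq:cover}), it contains a translate
$\omega_0\gamma$. So $\cS(\omega)=\cS(\omega_0\gamma)$ is minimal, and
the same is true of all its translates. Now take
$\gamma_1,\dots,\gamma_r$ as in (\ref{eq:cover}) for this $V$. Given
$\gamma\in A$, there is $j$ with $\omega\gamma\gamma_j^{-1}\in V$.
Minimality gives $\cS(\omega\gamma\gamma_j^{-1})=\cS(\omega)$, that is,
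$\cS(\omega\gamma)=\cS(\omega\gamma_j)$. The orbit of $\cS(\omega)$
therefore has at most $r$ elements.

\medskip
The stabilizer of $\cQ$ in $A$ has finite index, so it belongs to
$\omega$. Hence it contains some $\alpha$ for which
$\alpha(Q_1),\dots,\alpha(Q_l)$ are all parabolic. Since
$\alpha(\cQ)=\cQ$, every member of $\cQ$ is parabolic. Let
$\cQ'=\bigwedge_{\gamma\in A}\gamma(\cQ)$, which involves only finitely
many distinct structures by Claim \ref{cl:4}. This is an $A$-invariant
peripheral structure whose members are parabolic, hence $A$-parabolic.
Conversely, let $B$ be infinite and $A$-parabolic. By (\ref{eq:par}),
$\gamma^{-1}(B)$ lies in a member of $\cQ$ for every $\gamma\in A$, so
$B$ lies in a member of $\cQ'$. Thus $\cP^A=\cQ'$.
\end{proof}

\begin{rem}
The tree $T$ can be built from any ultrafilter, and splittings of this
kind were obtained from sequences of homomorphisms by Dru\c{t}u and Sapir
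\cite{DS2} and by Groves and Hull \cite{GH}. For an arbitrary
ultrafilter, however, we would know only that each finitely generated
subgroup of an edge stabilizer is made parabolic by almost all $\alpha$.
No single $\alpha$ need work for the whole edge stabilizer, and Lemma
\ref{lem:vertex} would not apply. This is the reason for choosing
$\omega$ in a minimal set, a standard device in topological dynamics.
\end{rem}

To deal with unbounded displacement, we need Guirardel's structure
theorem in the following form. An arc of an $\mathbb R$-tree is
\emph{unstable} if some subarc has a strictly larger pointwise
stabilizer. The bound assumed below implies the ascending chain condition
and the other hypotheses of the original statement.

\begin{thm}[{\cite[Theorem 5.1]{Gu}}]\label{thm:Gu}
Let a finitely generated group $G$ act minimally and non-trivially on an
$\mathbb R$-tree $Y$, and let $B_1,\dots,B_k$ be elliptic subgroups.
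Suppose that the stabilizers of unstable arcs are finite of bounded
order. Then either $G$ splits relative to $B_1,\dots,B_k$ over the
stabilizer of an unstable arc or of an infinite tripod, or $Y$ decomposes
as a graph of actions. In the second case each vertex action is
simplicial, or axial (a line with dense orbits), or of Seifert type
(modulo its kernel, dual to an arational measured foliation on a compact
$2$-orbifold). \qed
\end{thm}

We say that an almost malnormal family $\cF$ in a group $H$ is of
\emph{orbifold type} if $H$ maps with finite kernel onto the fundamental
group of a compact hyperbolic $2$-orbifold, and each member of $\cF$ has
a subgroup of finite index that maps into a boundary subgroup. In this
case $H$ is hyperbolic, and by almost malnormality the members of $\cF$
are maximal virtually cyclic subgroups. They fall into finitely many
conjugacy classes, since the boundary subgroups do. So, by (F2), \emph{a
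family of orbifold type is a peripheral structure}.

\begin{lem}\label{lem:rigid}
Suppose that $G$ does not split over a virtually cyclic subgroup relative
to $\cP^A$. Suppose also that there are infinite $A$-parabolic subgroups
$B_1,\dots,B_k$, with $k\geq0$, relative to which $G$ does not split over
a finite subgroup. Then $\cP^A$ is a peripheral structure on $G$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:key}, we may assume that there are $\alpha_n\in A$ with
$\lambda_n=\lambda(\alpha_n)\to\infty$. We shall show that $\cP^A$, which
is almost malnormal because $\cP$ is, is of orbifold type.

We follow the Bestvina--Paulin method. Choose $x_n\in G$ realizing
$\lambda_n$ and a non-principal ultrafilter on $\mathbb N$. The
ultralimit of the based spaces $(X,d/\lambda_n,x_n)$ is an $\mathbb
R$-tree, on which $G$ acts by $g\cdot(z_n)=(\alpha_n(g)z_n)$ without a
global fixed point. Let $Y$ be the minimal invariant subtree. The action
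on $X$ is acylindrical and the $\alpha_n$ are injective. So, by the
stability lemma of Groves and Hull \cite[Lemma 4.7]{GH}, the stabilizers
of arcs of $Y$ are finite-by-abelian, and the stabilizers of tripods and
of unstable arcs are finite of bounded order.

We first check that \emph{an infinite $A$-parabolic subgroup $B$ fixes
exactly one point of $Y$}. Write $\alpha_n(B)\leq g_nP_{i_n}g_n^{-1}$,
and let $F$ be a set of $N+1$ elements of $B$. Lemma
\ref{lem:inequality}, applied to $\alpha_n(F)$ and $x_n$, shows that
$d(x_n,g_n)=O(\lambda_n)$. So $y=(g_n)$ is a point of the ultralimit, and
it is fixed by $B$. The same lemma shows that any point $(z_n)$ fixed by
$F$ is equal to $y$. The finitely generated elliptic group $\langle
F\rangle$ has a fixed point in $Y$, so $y\in Y$.

By (F3), a subgroup that contains no non-abelian free group is virtually
cyclic or $A$-parabolic. This has two consequences. First, arc
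stabilizers are virtually cyclic. Second, a subgroup which acts with
dense orbits on a non-degenerate subtree of $Y$ contains a non-abelian
free group.

Now apply Theorem \ref{thm:Gu}. Its first alternative is excluded by the
hypothesis on $B_1,\dots,B_k$, so $Y$ is a graph of actions. The
stabilizer of a line is virtually solvable, so no vertex tree is a line
with dense orbits. In particular, there are no axial pieces. A piece of
Seifert type has dense orbits, so it is not a line and its orbifold is
hyperbolic. Its kernel fixes a tripod and is therefore finite. By
arationality, the stabilizer of a point in such a piece has an image in
the orbifold group which is finite or contained in a boundary subgroup.
So this stabilizer is virtually cyclic.

Suppose that there is a non-degenerate simplicial piece. Subdivide it so
that the attaching points are vertices, and collapse everything in $Y$
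outside the orbit of one of its edges. This gives a splitting of $G$ over
an arc stabilizer, in which every subgroup fixing a point of $Y$ is
elliptic. The splitting is non-trivial because $Y$ is minimal, and this
contradicts the first hypothesis.

Hence all non-degenerate pieces are of Seifert type. They form a
transverse covering of $Y$, whose skeleton is a minimal simplicial
$G$-tree (see \cite[Section 1]{Gu}). The edge stabilizers of the skeleton
are stabilizers of points in the pieces, so they are virtually cyclic.
Every subgroup fixing a point of $Y$ is elliptic in the skeleton. By the
first hypothesis again, the skeleton is a point. Thus $Y$ is a single
piece of Seifert type. As each member of $\cP^A$ fixes a point of $Y$,
the family $\cP^A$ is of orbifold type.
\end{proof}

The last ingredient is the canonical JSJ tree of Guirardel and Levitt.
It is important here that their construction does not require $\cH$ to be
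a peripheral structure, or to satisfy any finiteness condition.

\begin{thm}[{\cite[Corollary 9.1]{GL2}}]\label{thm:GL}
Let $G$ be a finitely generated one-ended group, and let
$\cH\subseteq\cE$ be almost malnormal families in $G$. Suppose that the
intersections of distinct members of $\cE$ have bounded order, that every
infinite virtually cyclic subgroup lies in a member of $\cE$, and that
the members of $\cE\setminus\cH$ are virtually cyclic.

Then $G$ acts minimally on a tree $T$, possibly a point, with virtually
cyclic edge stabilizers and with all members of $\cH$ elliptic. This tree
is invariant under the automorphisms that preserve $\cH$ and $\cE$, and
each vertex stabilizer $G_v$ is of one of the following types.
\begin{itemize}
\item[\rm(a)] $G_v$ lies in a member of $\cE$.
\item[\rm(b)] $G_v$ maps with finite kernel onto the fundamental group of
a compact hyperbolic $2$-orbifold. The images of the incident edge
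stabilizers and of the members of $\cH|_{G_v}$ are finite or contained in
boundary subgroups.
\item[\rm(c)] $G_v$ is elliptic in every splitting of $G$ over virtually
cyclic subgroups relative to $\cH$. \qed
\end{itemize}
\end{thm}

This is the case of the cited result in which the allowed edge groups are
all the virtually cyclic subgroups, and two infinite ones are equivalent
when they lie in the same member of $\cE$. The relation is admissible in
the sense of \cite[Definition 7.1]{GL2}. Indeed, suppose that two
infinite virtually cyclic subgroups $B,B'$ of $E\in\cE$ fix points $b,b'$
of a tree relative to $\cH$. Then $E$ is also elliptic, so each edge of
$[b,b']$ is fixed by $B$ or by $B'$. The stabilizers of the equivalence
classes are members of $\cE$. Being virtually cyclic or in $\cH$, they
are small in the trees under consideration, as \cite{GL2} requires.
Finally, the class of edge groups is closed under extensions of index
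two.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Suppose first that $G$ is one-ended. We must show that $\cP^A$ is a
peripheral structure, and we may assume that $A$ contains $\Inn(G)$.

Let $B$ be an infinite subgroup which is virtually cyclic or
$A$-parabolic. For $\alpha\in A$, let $E_\alpha$ be the maximal
elementary subgroup containing $\alpha(B)$, and put
\[
E(B)=\bigcap_{\alpha\in A}\alpha^{-1}(E_\alpha).
\]
This group is virtually cyclic if some $E_\alpha$ is, and is
$A$-parabolic otherwise. It is the largest subgroup containing $B$ with
one of these two properties. By (F3), the groups $E(B)$ form an
$A$-invariant almost malnormal family $\cE$, in which distinct members
intersect in groups of order at most $C$. Moreover $\cP^A\subseteq\cE$,
and the members of $\cE\setminus\cP^A$ are virtually cyclic.

Let $T$ be the $A$-invariant tree given by Theorem \ref{thm:GL} for
$\cH=\cP^A$. Its edge stabilizers are infinite because $G$ is one-ended.
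Its vertex stabilizers are finitely generated because $G$ and the edge
stabilizers are. Put
\[
\cF=\cP^A\cup\{E(G_e):e\text{ is an edge of }T\}\subseteq\cE .
\]
This is an $A$-invariant almost malnormal family. The members of
$\cF\setminus\cP^A$ form finitely many conjugacy classes, and each of
them contains an edge stabilizer with finite index. So all members of
$\cF$ are elliptic in $T$. We now verify that $\cF|_{G_v}$ is a
peripheral structure on $G_v$ for each of the three types of vertex.

\textbf{Case (a).} Either $\cF|_{G_v}=\{G_v\}$, or $G_v$ is virtually
cyclic and $\cF|_{G_v}$ is empty. There is nothing to prove.

\textbf{Case (b).} The members of $\cP^A|_{G_v}$ map into boundary
subgroups. If $E(G_e)$ is virtually cyclic and $E(G_e)\cap G_v$ is
infinite, then a subgroup of finite index in this intersection fixes both
$v$ and $e$. It therefore fixes an edge at $v$, and maps into a boundary
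subgroup. Thus $\cF|_{G_v}$ is of orbifold type.

\textbf{Case (c).} Let $\cP^+$ be obtained from $\cP$ by adding the
non-parabolic members of $\cF$. These form finitely many conjugacy
classes of maximal virtually cyclic subgroups, so $\cP^+$ is a peripheral
structure by (F2). We have $(\cP^+)^A=\cF$. Indeed, $\cF$ is
$A$-invariant and its members are parabolic for $\cP^+$. Conversely, let
$B$ be infinite and $A$-parabolic for $\cP^+$. Then either $B$ is
$A$-parabolic for $\cP$, or some $\alpha(B)$ lies in a member of $\cF$.
In both cases $B$ lies in a member of $\cF$.

Let $A_v=\{\alpha\in A:\alpha(G_v)=G_v\}$. Since $A$ permutes the
finitely many conjugacy classes of vertex stabilizers, the subgroup
$\Inn(G)A_v$ has finite index in $A$. Let $\gamma_1,\dots,\gamma_r$
represent its left cosets. By Lemma \ref{lem:vertex},
\[
\cP_v=\big(\gamma_1^{-1}(\cP^+)\wedge\dots\wedge
\gamma_r^{-1}(\cP^+)\big)\big|_{G_v}
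\]
is a peripheral structure on $G_v$. An infinite subgroup $B\leq G_v$ is
$A_v$-parabolic for $\cP_v$ if and only if $\gamma_j\alpha(B)$ is
parabolic for $\cP^+$ for all $j$ and all $\alpha\in A_v$. This says that
$B$ is $A$-parabolic for $\cP^+$. Hence $(\cP_v)^{A_v}=\cF|_{G_v}$.

The stabilizers of the edges at $v$ lie in members of $\cF|_{G_v}$. So a
splitting of $G_v$ over a virtually cyclic subgroup relative to
$\cF|_{G_v}$ could be used to refine $T$. The result would be a splitting
of $G$ over virtually cyclic subgroups, relative to $\cP^A$, in which
$G_v$ is not elliptic. This is impossible for a vertex of type (c).
Likewise, since $G$ is one-ended, $G_v$ does not split over a finite
subgroup relative to the incident edge stabilizers, and these form
finitely many conjugacy classes in $G_v$. Therefore Lemma \ref{lem:rigid}
applies to $G_v$, $\cP_v$ and the image of $A_v$ in $\Aut(G_v)$. It shows
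that $\cF|_{G_v}$ is a peripheral structure.

\medskip
By Lemma \ref{lem:comb}, $\cF$ is a peripheral structure on $G$. Removing
the virtually cyclic groups in $\cF\setminus\cP^A$, we conclude from (F2)
that $\cP^A$ is one as well. This proves the second assertion. Taking
$\cP$ proper and $A=\Aut(G)$ gives the first assertion for one-ended
groups.

If $G$ has zero or two ends, the empty structure is proper and invariant.
Suppose finally that $G$ has infinitely many ends. By Stallings' theorem,
it splits over a finite subgroup, of order $k$ say. By Linnell's
accessibility theorem \cite{Li} (see also \cite[Section 2]{GL1}), there
is a minimal $G$-tree $T$ with edge stabilizers of order at most $k$
whose vertex stabilizers are elliptic in every other such tree. It is not
a point, and it is a fine hyperbolic graph with finitely many orbits of
edges. So its infinite vertex stabilizers form a proper peripheral
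structure. They are the maximal infinite subgroups that are elliptic in
all splittings over groups of order at most $k$, and this description is
invariant under $\Aut(G)$.
\end{proof}

\begin{rem}
When $G$ has infinitely many ends, the invariant structure constructed
above need not refine a given one. We do not claim the second assertion
of Theorem \ref{thm:2} for such groups, and it is not needed below.
\end{rem}

For Theorem \ref{thm:1} we recall the two results mentioned in the
introduction. We write $\Out(G;\cP)$ for the group of outer automorphisms
which map each member of $\cP$ to a conjugate of itself.

\begin{thm}[{\cite[Theorem 1.5]{MO1}, \cite[Theorem 1.2]{LM}}]
\label{thm:known}
Let $G$ be a finitely generated group.
\begin{itemize}
\item[\rm(i)] If $G$ is residually finite and has infinitely many ends,
then $\Out(G)$ is residually finite.
\item[\rm(ii)] If $G$ is one-ended and $\cP$ is a proper peripheral
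structure whose members are residually finite, then $\Out(G;\cP)$ is
residually finite. \qed
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If $G$ has zero or two ends, then $\Out(G)$ is finite. If it has
infinitely many ends, Theorem \ref{thm:known}(i) applies. So let $G$ be
one-ended, and let $\cP$ be a proper peripheral structure with residually
finite members. By Theorem \ref{thm:2}, $\cQ=\cP^{\Aut(G)}$ is a
peripheral structure. Its members lie in members of $\cP$, so they are
proper and residually finite. By Theorem \ref{thm:known}(ii),
$\Out(G;\cQ)$ is residually finite. This subgroup has finite index in
$\Out(G)$, being the kernel of the action on the finite set of conjugacy
classes in $\cQ$. Hence $\Out(G)$ is residually finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By \cite[Theorem 1.3]{GeH}, if $G$ is not virtually cyclic and $\cP$ is a
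proper peripheral structure with finitely generated members, then the
group of automorphisms that map every member of $\cP$ to a member of
$\cP$ is acylindrically hyperbolic. For the structure given by Theorem
\ref{thm:2}, this group is the whole of $\Aut(G)$.
\end{proof}

\begin{rem}\label{rem:example}
The following example shows that Theorem \ref{thm:1} cannot be deduced
from \cite{LM} by passing to an NRH structure. Let $\Pi$ be the
fundamental group of a closed orientable surface of genus two. It is well
known that $\Pi$ and all non-abelian free groups contain malnormal free
subgroups of rank three. Choose such a subgroup $\langle k_1\rangle*W_1$
of $\Pi$, then such a subgroup $\langle k_2\rangle*W_2$ of $W_1$, and so
on. The groups
\[
L_n=\langle k_1\rangle*\dots*\langle k_n\rangle*W_n
\]
form a descending chain of finitely generated malnormal subgroups of
$\Pi$. Their intersection $L$ retracts onto $\langle
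k_1,\dots,k_n\rangle$ for every $n$, so it is not finitely generated. It
is closed in the profinite topology of $\Pi$, because each $L_n$ is
\cite{Sc}. Hence the double $G=\Pi*_L\bar\Pi$ is residually finite and
not finitely presented. It is finitely generated, and it is one-ended
because $\Pi$ is one-ended and $L$ is infinite.

Put $G_n=L_n*_L\bar L_n$. Then $G=\Pi*_{L_n}G_n*_{\bar L_n}\bar\Pi$, and
$\Pi$ is hyperbolic relative to $L_n$ \cite[Theorem 7.11]{Bo}. By Lemma
\ref{lem:comb}, the conjugates of $G_n$ form a proper peripheral
structure. Suppose that some peripheral structure on $G$ has an NRH
member $H$. By (F1), $H$ is finitely generated and is conjugate into
every $G_n$. A cyclically reduced word of length at least two in
$\Pi*_L\bar\Pi$ has all its syllables outside $L_n$ and $\bar L_n$ for
large $n$, and is then not conjugate into $G_n$. So every element of $H$
is conjugate into a factor, and hence so is $H$. Thus $H$ is a hyperbolic
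group, which is absurd. Since $G$ itself is not hyperbolic, it has no
peripheral structure consisting of NRH groups.
\end{rem}

\begin{rem}\label{rem:sharp}
Each hypothesis of Theorem \ref{thm:1} is needed. As noted in \cite{LM},
any group $H$ embeds in $\Out(H*F_2)$, where $F_2$ is free of rank two.
So residual finiteness of $G$ cannot be dropped from the first assertion.
Taking for $H$ a hyperbolic group that is not residually finite, as
constructed in the recent preprint \cite{OAI}, shows that one-endedness
cannot be dropped from the second. An example in the introduction of
\cite{LM} shows that the assumption on the peripheral subgroups is also
needed there. As for finite generation, let $V$ be a vector space of
countably infinite dimension over $\mathbb F_2$. Then $V*\mathbb Z$ is
residually finite and hyperbolic relative to $V$, while its outer
automorphism group contains $\Aut(V)$, and so an infinite simple group.

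Finally, relative hyperbolicity cannot be weakened to acylindrical
hyperbolicity. By Wise's version of the Rips construction \cite{Wi},
every finitely presented group $Q$ is the quotient of a torsion-free,
non-elementary, residually finite hyperbolic group by an infinite
finitely generated normal subgroup $H$. The group $H$ is residually
finite and acylindrically hyperbolic. Its centralizer is trivial, so $Q$
embeds in $\Out(H)$.
\end{rem}

\end{document}
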